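\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cP}{\mathcal{P}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\sN}{\mathscr{N}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\vep}{\varepsilon}
\newcommand{\htop}{h_{\mathrm{top}}}
\newcommand{\Pess}{P_{\mathrm{ess}}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[Rigidity of entropy functions]{Rigidity of entropy functions and the existence of countably additive equilibrium states}
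\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Pressure function; Variational principle; Equilibrium state; Finitely additive measure; Upper semi-continuity of entropy}
\subjclass[2020]{Primary: 37D35, 28D20; Secondary: 46A55, 28A33}

\begin{document}

\begin{abstract}
Bi\'s, Carvalho, Mendes and Varandas showed that every pressure function has finitely additive equilibrium states with respect to a dual entropy. We determine, on an arbitrary metric space, when countably additive equilibrium states exist for a prescribed concave and setwise upper semi-continuous entropy. They exist for all potentials exactly when the two entropies coincide, and we compute the distance from any potential to the set of potentials which have none. As a consequence, a continuous map of a compact metric space with finite topological entropy has an equilibrium state for every continuous potential if and only if its entropy map is upper semi-continuous. For such maps the distance above is half the gap between the pressure and an essential pressure. We also show that, among Borel metric spaces, Delbaen's countably additive variational principle holds precisely on the Polish ones.
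\end{abstract}

\maketitle

\section{Introduction}

\subsubsection*{\emph{\textbf{Equilibrium states and the entropy map}}}

Let $f$ be a continuous self-map of a compact metric space with finite topological entropy. The variational principle expresses the topological pressure of a continuous potential $\varphi$ as the supremum of the free energies $h_\mu(f)+\int\varphi\,d\mu$ of the invariant probability measures. The measures which reach it are the equilibrium states. The basic existence theorem says that every continuous potential has one, provided that the entropy map $\mu\mapsto h_\mu(f)$ is upper semi-continuous \cite[Theorem 9.13]{Wa}. This covers expansive maps and, by the work of Newhouse \cite{New}, $C^\infty$ maps of compact manifolds.

Without semi-continuity the compactness argument breaks down, but equilibrium states may still be plentiful. An expanding Thurston map has a unique one for each H\"older potential \cite{Li}, although its entropy map is not upper semi-continuous if it has a periodic critical point \cite{LS}. The failure can also be hard to locate: Hedges \cite{He} has built a system whose entropy map is upper semi-continuous at every ergodic measure, but not at every invariant one. One is led to ask whether semi-continuity is necessary for the existence theorem and, when it fails, how far a given potential can be perturbed before its equilibrium states disappear.

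\subsubsection*{\emph{\textbf{The abstract variational principle}}}

Bi\'s, Carvalho, Mendes and Varandas \cite{BCMV,BCMVZ}, following the theory of risk measures \cite{FS}, restored existence by changing the problem. Their main theorem assigns to each monotone, convex and translation invariant function $\Gamma$ a dual entropy $\fh$, and shows that $\Gamma(\varphi)$ is the maximum of $\fh(m)+\int\varphi\,dm$ over finitely additive probabilities $m$. The maximizing measures need not be countably additive, and $\fh$ need not be the entropy one started with. The theorem gives countable additivity only for continuous potentials with compact support, and all it says about any other entropy $\alpha$ is that $\alpha\le\fh$.

\subsubsection*{\emph{\textbf{Earlier work on countable additivity}}}

Continuity of $\Gamma$ along decreasing sequences makes the maximizing measures countably additive (see \cite{FS,CKT}). Delbaen \cite{De1} proved the converse for bounded continuous potentials on a Polish space, using a sup-limsup theorem of the kind introduced by Simons \cite{Si} in connection with James' compactness theorem. Related converses, in Banach spaces or in the presence of a reference measure, appear in \cite{OR,Ow}. Delbaen also showed \cite{De1,De2} that, on a Polish space, continuity along increasing sequences is enough to write $\Gamma$ as a supremum over countably additive measures (see also \cite{Ne}). Delbaen's theorems concern the dual entropy itself. On a compact space their conclusions hold automatically, so they do not decide whether classical equilibrium states exist.

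\subsubsection*{\emph{\textbf{Our main contributions}}}

We strengthen the main theorem of \cite{BCMV}, for every pressure function on every metric space. Let $\alpha$ be a concave entropy on the countably additive measures which is upper semi-continuous for setwise convergence. This condition is mild: for the maps considered above the Kolmogorov-Sinai entropy always satisfies it. We prove that if every potential has an equilibrium state with respect to $\alpha$, then the inequality $\alpha\le\fh$ is an equality, and $\fh=-\infty$ at all measures which are not countably additive. We also give an exact formula for the distance from a potential to the set of potentials without equilibrium states (Theorem~\ref{thm:main}).

It follows that the classical existence theorem has a converse, in a form which needs neither compactness of the space nor continuity of the map (Theorem~\ref{thm:borel}). For continuous maps the distance becomes half of a pressure gap (Theorem~\ref{thm:gap}). In the compact case it is therefore enough to test potentials of oscillation less than $\htop(f)$, and this threshold is optimal (Corollary~\ref{cor:compact}). Lastly, we show that Delbaen's representation theorem fails on every Borel metric space which is not Polish (Theorem~\ref{thm:polish}).

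The proofs rest on Lemma~\ref{le:key}, a monotone form of Simons' inequality. The idea of using such an inequality here is taken from \cite{De1,OR}. We apply it locally, and to sequences whose limit is discontinuous, and this allows us to recover the entropy from the pressure.

\section{Main results}\label{se:statements}

\subsection{Entropy functions and their equilibrium states}

Let $(X,d)$ be a metric space. Throughout, $\B$ is either the space $B_m(X)$ of bounded Borel functions or the space $C_b(X)$ of bounded continuous functions, with the supremum norm. (The third space in \cite{BCMV}, $C_c(X)$, contains the constants only when $X$ is compact, and then it equals $C_b(X)$.) A \emph{pressure function} is a convex map $\Gamma:\B\to\R$ such that $\Gamma(\varphi)\le\Gamma(\psi)$ whenever $\varphi\le\psi$, and $\Gamma(\varphi+c)=\Gamma(\varphi)+c$ for $c\in\R$.

We identify the set $\cP_a(X)$ of finitely additive probabilities with the set of positive normalized linear functionals on $\B$. It is compact in the weak$^*$ topology, and $\|m-\nu\|$ denotes the dual norm. It contains the set $\cP(X)$ of Borel probability measures. Our starting point is the following result.

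\begin{theorem}[{\cite[Theorem 1]{BCMV}, \cite{BCMVZ}}]\label{thm:BCMV}
Given a pressure function $\Gamma$, the map $\fh:\cP_a(X)\to[-\infty,+\infty)$ defined by $\fh(m)=\inf_{\varphi\in\B}\{\Gamma(\varphi)-\int\varphi\,dm\}$ is concave and weak$^*$ upper semi-continuous, and
\begin{equation}\label{eq:VP}
\Gamma(\varphi)=\max_{m\,\in\,\cP_a(X)}\Big\{\fh(m)+\int\varphi\,dm\Big\}\qquad\forall\,\varphi\in\B.
\end{equation}
\end{theorem}

The original statement says that $\fh$ is affine. Only concavity holds in general, as $\Gamma(a,b)=\log(e^a+e^b)$ shows on a space with two points.

The \emph{setwise topology} on $\cP(X)$ is the coarsest one making $\mu\mapsto\int v\,d\mu$ continuous for all $v\in B_m(X)$.

\begin{definition}\label{def:adm}
A map $\alpha:\cP(X)\to[-\infty,+\infty)$ is an \emph{admissible entropy} for $\Gamma$ if:
\begin{enumerate}
\item[(E$_1$)] $\alpha(\mu)+\int\varphi\,d\mu\le\Gamma(\varphi)$ for all $\mu\in\cP(X)$ and $\varphi\in\B$;
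\item[(E$_2$)] $\alpha$ is concave;
\item[(E$_3$)] $\alpha$ is upper semi-continuous in the setwise topology.
\end{enumerate}
A measure $\mu\in\cP(X)$ giving equality in (E$_1$) is an \emph{$\alpha$-equilibrium state} of $\varphi$.
\end{definition}

The restriction of $\fh$ to $\cP(X)$ is always admissible. We extend $\alpha$ by $-\infty$ to the rest of $\cP_a(X)$, so that (E$_1$) reads $\alpha\le\fh$, and put
\begin{align*}
\sN_\alpha&=\{\varphi\in\B:\ \varphi\text{ has no $\alpha$-equilibrium state}\},\\
\sD_\alpha&=\{m\in\cP_a(X):\ \alpha(m)<\fh(m)\}.
\end{align*}
Write $G_\varphi(m)=\fh(m)+\int\varphi\,dm$. If $\fh(m)>-\infty$, the \emph{slope} $s_\varphi(m)$ is the least $s\ge0$ such that
$$G_\varphi(\nu)\le G_\varphi(m)+s\,\|\nu-m\|\qquad\forall\,\nu\in\cP_a(X),$$
and it is $+\infty$ if there is no such $s$. We use the convention $\inf\emptyset=+\infty$.

\begin{maintheorem}\label{thm:main}
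Let $X$ be a metric space, $\Gamma:\B\to\R$ a pressure function and $\alpha$ an admissible entropy for $\Gamma$.
\begin{enumerate}
\item[\emph{(a)}] Every $\varphi\in\B$ has an $\alpha$-equilibrium state if and only if $\alpha=\fh$ on $\cP_a(X)$. When $\B=C_b(X)$, it is enough that every bounded uniformly continuous potential has one.
\item[\emph{(b)}] For every $\varphi\in\B$,
$$\dist(\varphi,\sN_\alpha)=\inf_{m\,\in\,\sD_\alpha}s_\varphi(m).$$
\end{enumerate}
\end{maintheorem}

The slope vanishes exactly at the maximizers in \eqref{eq:VP}. Thus, if all potentials near $\varphi$ have an $\alpha$-equilibrium state, then \emph{every} finitely additive maximizer for $\varphi$ is countably additive and is an $\alpha$-equilibrium state.

\begin{remark}
Neither (E$_2$) nor (E$_3$) can be removed. On $C([0,1])$ take $\Gamma(\varphi)=\max\varphi$, for which $\fh\equiv0$. The function equal to $0$ at Dirac masses and to $-\infty$ elsewhere satisfies (E$_1$) and (E$_3$). The function $\mu\mapsto\sum_x\mu(\{x\})-1$ satisfies (E$_1$), and is affine and norm continuous. In both cases every potential has a Dirac mass as an equilibrium state.
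\end{remark}

We say that $\Gamma$ is \emph{continuous from above} if $\Gamma(\varphi_n)\to\Gamma(\varphi)$ whenever $\varphi_n,\varphi\in\B$ and $\varphi_n\downarrow\varphi$ pointwise. Continuity \emph{from below} is defined likewise, with $\varphi_n\uparrow\varphi$.

\begin{maincorollary}\label{cor:sigma}
For any metric space $X$ and any pressure function $\Gamma:\B\to\R$, the following are equivalent:
\begin{enumerate}
\item[\emph{(a)}] The maximum in \eqref{eq:VP} is attained in $\cP(X)$ for every $\varphi\in\B$.
\item[\emph{(b)}] $\fh=-\infty$ on $\cP_a(X)\setminus\cP(X)$.
\item[\emph{(c)}] $\Gamma$ is continuous from above.
\end{enumerate}
\end{maincorollary}

For Polish $X$ and $\B=C_b(X)$ this is Delbaen's theorem \cite[Section 4]{De1}. The implications (c) $\Rightarrow$ (b) $\Rightarrow$ (a) are standard \cite{FS,CKT}.

\subsection{Existence of classical equilibrium states}

Let $X$ be a Borel subset of a Polish space and $f:X\to X$ a Borel map, and denote by $\cP_f(X)$ the set of $f$-invariant elements of $\cP(X)$. We say that $f$ has \emph{finite entropy} if $\cP_f(X)\ne\emptyset$ and the Kolmogorov-Sinai entropy $h_\mu(f)$ is bounded on $\cP_f(X)$. For a Borel function $g:X\to[-\infty,+\infty)$ which is bounded above, let
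$$P(f,g)=\sup_{\mu\,\in\,\cP_f(X)}\Big\{h_\mu(f)+\int g\,d\mu\Big\}.$$
An \emph{equilibrium state} of $g$ is a measure attaining this supremum. If $X$ is compact and $f$ and $g$ are continuous and real valued, then $P(f,g)$ is the topological pressure. From here to the end of this section, $\B=C_b(X)$.

\begin{maintheorem}\label{thm:borel}
Let $f$ and $g$ be as above, with $f$ of finite entropy and $P(f,g)>-\infty$. The following are equivalent:
\begin{enumerate}
\item[\emph{(a)}] $g+\varphi$ has an equilibrium state for every $\varphi\in C_b(X)$.
\item[\emph{(b)}] $g+\varphi$ has an equilibrium state for every bounded uniformly continuous $\varphi$.
\item[\emph{(c)}] For every $c\in\R$, the set $\{\mu\in\cP_f(X): h_\mu(f)+\int g\,d\mu\ge c\}$ is weak$^*$ compact.
\end{enumerate}
In particular, every bounded continuous potential has an equilibrium state if and only if $\cP_f(X)$ is compact and the entropy map is upper semi-continuous.
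\end{maintheorem}

The function $g$ accommodates sub-additive sequences $(\varphi_n)_n$ in $C_b(X)$, such as the singular value potentials of a continuous cocycle over a compact space. By Kingman's theorem one may take $g=\limsup_n\varphi_n/n$.

\subsection{The essential pressure}

Suppose now that $X$ is Polish and that $f$ is continuous with finite entropy. Let $e_x$ be the ergodic component of the point $x$ (see Section~\ref{se:borel}) and, for $\varphi\in C_b(X)$, set
$$F_\varphi(x)=h_{e_x}(f)+\int\varphi\,de_x.$$
Denote by $m_\sigma$ the countably additive part of $m\in\cP_a(X)$ (see Subsection~\ref{sse:beta}).

\begin{definition}
The \emph{essential pressure} $\Pess(f,\varphi)$ is the infimum of the numbers $c\in\R$ such that
\begin{equation}\label{eq:ess}
\limsup_i\Big(h_{\mu_i}(f)+\int\varphi\,d\mu_i\Big)\le c+\int(F_\varphi-c)^+\,dm_\sigma
\end{equation}
whenever a net $(\mu_i)_i$ in $\cP_f(X)$ converges to some $m\in\cP_a(X)$.
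\end{definition}

The right-hand side is non-decreasing in $c$, and $-\infty\le\Pess(f,\varphi)\le P(f,\varphi)$. For compact $X$ it equals $\int\max\{F_\varphi,c\}\,dm$. So $\Pess(f,\varphi)$ is the level to which the free energies of the ergodic components must be raised in order to make up for any loss of entropy in the limit. The definition is modeled on the entropy and the pressure at infinity of non-compact systems \cite{ITV,IJV}, but it is meaningful even when no mass escapes.

\begin{maintheorem}\label{thm:gap}
Let $f$ be a continuous self-map of a Polish space $X$ with finite entropy, and let $\sN\subset C_b(X)$ be the set of potentials without equilibrium states. Then
$$\dist(\varphi,\sN)=\frac12\,\big(P(f,\varphi)-\Pess(f,\varphi)\big)\qquad\forall\,\varphi\in C_b(X).$$
In particular, all potentials in a neighborhood of $\varphi$ have equilibrium states if and only if $\Pess(f,\varphi)<P(f,\varphi)$.
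\end{maintheorem}

The condition in item (c) below is the bounded range condition from the thermodynamic formalism of interval maps \cite{HK,BT}.

\begin{maincorollary}\label{cor:compact}
For a continuous self-map $f$ of a compact metric space with $\htop(f)<+\infty$, the following are equivalent:
\begin{enumerate}
\item[\emph{(a)}] The entropy map is upper semi-continuous.
\item[\emph{(b)}] Every continuous potential has an equilibrium state.
\item[\emph{(c)}] Every continuous potential with $\sup\varphi-\inf\varphi<\htop(f)$ has an equilibrium state.
\end{enumerate}
For each $\kappa<1$, the equivalence becomes false if $\htop(f)$ is replaced by $\kappa\,\htop(f)$ in \emph{(c)}.
\end{maincorollary}

For instance, by \cite[Theorem 1.1]{LS}, every expanding Thurston map with a periodic critical point has a continuous potential without equilibrium states. By \cite{Li}, the same maps show that one cannot restrict (b) to H\"older potentials.

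\subsection{Countably additive variational principles}

One may give up the maximum and ask only that
\begin{equation}\label{eq:sup}
\Gamma(\varphi)=\sup_{\mu\,\in\,\cP(X)}\Big\{\fh(\mu)+\int\varphi\,d\mu\Big\}\qquad\forall\,\varphi\in C_b(X).
\end{equation}
By monotone convergence, this forces $\Gamma$ to be continuous from below. Say that $X$ has \emph{property} (V) if every pressure function on $C_b(X)$ which is continuous from below satisfies \eqref{eq:sup}. Delbaen \cite{De1,De2} proved that Polish spaces have this property.

\begin{maintheorem}\label{thm:polish}
Let $X$ be a metric space.
\begin{enumerate}
\item[\emph{(a)}] If $X$ is not separable, or has a closed subset homeomorphic to $\mathbb Q$, then some pressure function on $C_b(X)$ is continuous from below and has $\fh\equiv-\infty$ on $\cP(X)$.
\item[\emph{(b)}] If $X$ is a Borel subset of its completion, or a co-analytic subset of a Polish space, then $X$ has property \emph{(V)} if and only if it is Polish.
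\item[\emph{(c)}] There is a subset of $[0,1]$ which has property \emph{(V)} and is not Polish. Under the Continuum Hypothesis, there is a separable metric space which fails \emph{(V)} and has no closed subset homeomorphic to $\mathbb Q$.
\end{enumerate}
\end{maintheorem}

We do not have a characterization of (V) among all metric spaces. Item (c) rules out the two which are suggested by (a) and (b).

\section{Rigidity of the entropy: Proof of Theorem~\ref{thm:main}}

By the Daniell-Stone theorem, and because the Baire and Borel sets of a metric space coincide, $m\in\cP_a(X)$ belongs to $\cP(X)$ if and only if
\begin{equation}\label{eq:DS}
\int\chi_n\,dm\to0\qquad\text{whenever $\chi_n\in\B$ and $\chi_n\downarrow0$ pointwise.}
\end{equation}
Given an admissible entropy $\alpha$, define
$$S(v)=\sup_{\mu\,\in\,\cP(X)}\Big\{\alpha(\mu)+\int v\,d\mu\Big\},\qquad v\in B_m(X).$$
We only use $S$ when some potential has an $\alpha$-equilibrium state, so that $\alpha\not\equiv-\infty$. Then $S$ is real valued, monotone and convex, and $S\le\Gamma$ on $\B$. The set $\cP(X)$ is convex and setwise closed in the space of finite signed Borel measures. Hence (E$_2$), (E$_3$) and the Fenchel-Moreau theorem, for the duality between this space and $B_m(X)$, give
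\begin{equation}\label{eq:FM}
\alpha(\mu)=\inf_{v\,\in\,B_m(X)}\Big\{S(v)-\int v\,d\mu\Big\}\qquad\forall\,\mu\in\cP(X).
\end{equation}

\subsection{Decreasing sequences of potentials}

We first record two standard approximations.

\begin{lemma}\label{le:approx}
Let $a\le b$ be real numbers.
\begin{enumerate}
\item[\emph{(i)}] If $u_n:X\to[a,b]$ are upper semi-continuous and $u_n\downarrow u$, then there are Lipschitz functions $\tilde u_n:X\to[a,b]$ with $\tilde u_n\ge u_n$ and $\tilde u_n\downarrow u$.
\item[\emph{(ii)}] Let $\mu$ be a finite Borel measure, $v:X\to[a,b]$ a Borel function and $\vep>0$. There is a decreasing sequence in $\B$, with values in $[a,b]$, whose limit $u$ satisfies $u\le v$ and $\int u\,d\mu\ge\int v\,d\mu-\vep$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Put $\tilde u_n(x)=\sup_y\{u_n(y)-n\,d(x,y)\}$. These functions are Lipschitz, decrease with $n$ and satisfy $u_n\le\tilde u_n\le b$. For each $k$, the semi-continuity of $u_k$ gives
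$$\lim_n\tilde u_n(x)\le\lim_n\,\sup_y\{u_k(y)-n\,d(x,y)\}=u_k(x).$$
Thus $\tilde u_n\downarrow u$.

(ii) Approximate $v$ uniformly from below by a simple function $a+\sum_jc_j\mathbf 1_{A_j}$ with $c_j\ge0$. A finite Borel measure on a metric space is inner regular with respect to closed sets, so we may replace each $A_j$ by a closed subset of almost the same measure. This yields an upper semi-continuous $u$ with $a\le u\le v$ and the required integral. Now apply (i) with $u_n=u$.
\end{proof}

The next lemma is a case of Simons' inequality \cite{Si}. His method gives a short proof for monotone sequences, which we include.

\begin{lemma}\label{le:key}
Let $C\subset\B$ be a closed convex set disjoint from $\sN_\alpha$, and let $(\varphi_n)_n$ be a uniformly bounded sequence in $C$ with $\varphi_n\downarrow u$. Then $\lim_n\Gamma(\varphi_n)=S(u)$. Consequently,
\begin{equation}\label{eq:key}
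\fh(m)+\lim_n\int\varphi_n\,dm\le S(u)\qquad\forall\,m\in\cP_a(X).
\end{equation}
\end{lemma}

\begin{proof}
Clearly $S(u)\le S(\varphi_n)\le\Gamma(\varphi_n)$. For the other inequality fix $\vep>0$. We choose integers $0=n_0<n_1<n_2<\cdots$ recursively. Once $n_0,\dots,n_k$ are known, put
$$g_k=\sum_{j=1}^k2^{-j}\varphi_{n_j}\quad(g_0=0),\qquad c_k=\lim_n\Gamma(g_k+2^{-k}\varphi_n),$$
and take $n_{k+1}>n_k$ such that
\begin{equation}\label{eq:choice}
\Gamma(g_k+2^{-k}\varphi_{n_{k+1}})\le c_k+2^{-2k-1}\vep.
\end{equation}
The potential $\varphi=\sum_{j\ge1}2^{-j}\varphi_{n_j}$ lies in $C$, so it has an $\alpha$-equilibrium state $\mu$.

For $n\ge n_{k+1}$ we have $g_{k+1}+2^{-k-1}\varphi_n\ge g_k+2^{-k}\varphi_n$, and so $c_{k+1}\ge c_k$. Moreover, $g_k+2^{-k}\varphi_n\to\varphi$ in norm as $k\to\infty$, uniformly in $n$, and pressure functions are $1$-Lipschitz. Hence $c_k\uparrow\Gamma(\varphi)$.

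Let $\tau_k=2^k(\varphi-g_k)$. Then $\tau_0=\varphi$, $u\le\tau_k\le\varphi_{n_{k+1}}$ and $\varphi_{n_{k+1}}=2\tau_k-\tau_{k+1}$. The last identity gives
$$g_k+2^{-k}\varphi_{n_{k+1}}=\varphi+2^{-k}(\tau_k-\tau_{k+1}).$$
Applying (E$_1$) to this potential and to $\mu$, and then \eqref{eq:choice}, we get
$$\Gamma(\varphi)+2^{-k}\int(\tau_k-\tau_{k+1})\,d\mu\le\Gamma(\varphi)+2^{-2k-1}\vep.$$
So $\int(\tau_k-\tau_{k+1})\,d\mu\le2^{-k-1}\vep$. Since $\mu$ is countably additive, $\int\tau_k\,d\mu\to\int u\,d\mu$, and summing over $k\ge0$ yields $\int\varphi\,d\mu\le\int u\,d\mu+\vep$. Therefore
$$\lim_n\Gamma(\varphi_n)=c_0\le\Gamma(\varphi)=\alpha(\mu)+\int\varphi\,d\mu\le S(u)+\vep.$$
This proves the first assertion, and \eqref{eq:key} follows from the definition of $\fh$.
\end{proof}

\subsection{Proof of item (a)}

If $\alpha=\fh$, then a maximizer $m$ in \eqref{eq:VP} has $\alpha(m)>-\infty$. So it belongs to $\cP(X)$ and is an $\alpha$-equilibrium state.

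Conversely, let $C$ be the whole space if $\B=B_m(X)$, and the closed subspace of bounded uniformly continuous functions if $\B=C_b(X)$. Assume that $C\cap\sN_\alpha=\emptyset$. Then \eqref{eq:key} holds for every uniformly bounded decreasing sequence in $\B$. Indeed, in the second case we first pass to the larger Lipschitz sequence given by Lemma~\ref{le:approx}(i), which has the same limit.

Take $m$ with $\fh(m)>-\infty$. If $\chi_n\downarrow0$ in $\B$, then \eqref{eq:key} gives
$$\fh(m)+t\,\lim_n\int\chi_n\,dm\le S(0)\qquad\forall\,t>0.$$
Hence the limit is zero, and $m\in\cP(X)$ by \eqref{eq:DS}. Given $v\in B_m(X)$, apply \eqref{eq:key} to the sequences provided by Lemma~\ref{le:approx}(ii) for the measure $m$, and let $\vep\to0$. We obtain $\fh(m)+\int v\,dm\le S(v)$. By \eqref{eq:FM}, $\fh(m)\le\alpha(m)$. Thus $\alpha=\fh$. \qed

\subsection{Proof of item (b)}

Suppose that $\varphi+\psi\in\sN_\alpha$, and let $m$ be a maximizer in \eqref{eq:VP} for $\varphi+\psi$. Then $m\in\sD_\alpha$, since otherwise $m$ would be an $\alpha$-equilibrium state. For every $\nu\in\cP_a(X)$,
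$$G_\varphi(\nu)-G_\varphi(m)\le\int\psi\,dm-\int\psi\,d\nu\le\|\psi\|_\infty\,\|\nu-m\|.$$
So $s_\varphi(m)\le\|\psi\|_\infty$, which proves that $\inf_{\sD_\alpha}s_\varphi\le\dist(\varphi,\sN_\alpha)$.

For the reverse inequality, take $m$ with $\fh(m)>-\infty$ and $s:=s_\varphi(m)<\dist(\varphi,\sN_\alpha)$. We must show that $m\notin\sD_\alpha$. Fix $\delta>0$ such that the closed ball $C$ with center $\varphi$ and radius $s+\delta$ is disjoint from $\sN_\alpha$.

\smallskip
\noindent\emph{Step 1: $m$ is almost a maximizer.} The set $K=\{\nu\in\cP_a(X):G_\varphi(\nu)\ge G_\varphi(m)-2s\}$ is compact and convex. For $\|\psi\|_\infty\le s$ put
$$\Lambda(\nu,\psi)=G_\varphi(\nu)+\int\psi\,d\nu-\int\psi\,dm.$$
If $\nu\notin K$, then $\Lambda(\nu,\psi)<\Lambda(m,\psi)$. So \eqref{eq:VP} gives $\max_{\nu\in K}\Lambda(\nu,\psi)=\Gamma(\varphi+\psi)-\int\psi\,dm$. For $\nu\in K$ the function $\Lambda$ is real valued. It is concave and upper semi-continuous in $\nu$, and affine and continuous in $\psi$. By the minimax theorem \cite{Sion},
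$$\inf_{\|\psi\|_\infty\le s}\Big\{\Gamma(\varphi+\psi)-\int\psi\,dm\Big\}=\max_{\nu\in K}\big\{G_\varphi(\nu)-s\|\nu-m\|\big\}=G_\varphi(m).$$
Hence for each $\vep>0$ there is $\varphi_\vep\in\B$ with
\begin{equation}\label{eq:almost}
\|\varphi_\vep-\varphi\|_\infty\le s\qquad\text{and}\qquad S(\varphi_\vep)\le\Gamma(\varphi_\vep)\le\fh(m)+\int\varphi_\vep\,dm+\vep.
\end{equation}

\noindent\emph{Step 2: $m$ is countably additive.} Let $\chi_n\downarrow0$ in $\B$. After rescaling, we may assume that $\chi_1\le\delta$, so that $\varphi_\vep+\chi_n\in C$. Then \eqref{eq:key} and \eqref{eq:almost} give $\lim_n\int\chi_n\,dm\le\vep$. As $\vep$ is arbitrary, $m\in\cP(X)$.

\smallskip
\noindent\emph{Step 3: $\alpha(m)=\fh(m)$.} Consider the convex function
$$L(v)=S(v)-\int v\,dm-\fh(m),\qquad v\in B_m(X).$$
By \eqref{eq:almost}, $L(\varphi_\vep)\le\vep$. If $w\in B_m(X)$ and $\|w\|_\infty\le\delta$, apply Lemma~\ref{le:approx}(ii) to $w$ and $m$, with $[a,b]=[-\delta,\delta]$. Adding $\varphi_\vep$ to the resulting sequences we get sequences in $C$, and \eqref{eq:key} shows that $L(\varphi_\vep+w)\ge0$.

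Now let $v\in B_m(X)$ be arbitrary, and choose $t\in(0,1]$ with $t\,(\|v-\varphi\|_\infty+s)\le\delta$. Note that $t$ does not depend on $\vep$. By convexity,
$$0\le L\big(\varphi_\vep+t(v-\varphi_\vep)\big)\le(1-t)L(\varphi_\vep)+tL(v)\le\vep+tL(v).$$
Letting $\vep\to0$ gives $L(v)\ge0$. By \eqref{eq:FM}, $\alpha(m)\ge\fh(m)$. This completes the proof of Theorem~\ref{thm:main}. \qed

\subsection{Proof of Corollary~\ref{cor:sigma}}

Let $\alpha$ be the restriction of $\fh$ to $\cP(X)$. It is admissible, being an infimum of setwise continuous affine functions. The equivalence of (a) and (b) is then Theorem~\ref{thm:main}(a), and (a) implies (c) by Lemma~\ref{le:key}. If (c) holds and $\chi_n\downarrow0$, then $\fh(m)+t\lim_n\int\chi_n\,dm\le\Gamma(0)$ for all $t>0$, and (b) follows from \eqref{eq:DS}. \qed

\section{The metric entropy: Proof of Theorem~\ref{thm:borel}}\label{se:borel}

We use the ergodic decomposition in the following classical form \cite{Fa}. There is a Borel map $x\mapsto e_x$ from $X$ to the ergodic elements of $\cP_f(X)$, with $e_{f(x)}=e_x$, such that $\mu=\int e_x\,d\mu(x)$ is the ergodic decomposition of \emph{every} $\mu\in\cP_f(X)$. One takes for $e_x$ the limit of the empirical measures of $x$ when this limit exists and is an ergodic invariant probability, and a fixed ergodic measure otherwise. The entropy map is Borel, and it is the average of its values on the ergodic components (see \cite[Theorem 2.6.4]{Do}). Therefore $\eta(x)=h_{e_x}(f)$ defines a bounded Borel function such that
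\begin{equation}\label{eq:eta}
h_\mu(f)=\int\eta\,d\mu\qquad\forall\,\mu\in\cP_f(X).
\end{equation}

\begin{lemma}\label{le:KS}
Under the hypotheses of Theorem~\ref{thm:borel}, let $\alpha(\mu)=h_\mu(f)+\int g\,d\mu$ for $\mu\in\cP_f(X)$, and $\alpha(\mu)=-\infty$ otherwise. Then $\Gamma(\varphi)=P(f,g+\varphi)$ is a pressure function on $C_b(X)$, and $\alpha$ is an admissible entropy for it.
\end{lemma}

\begin{proof}
The first claim and (E$_1$) are immediate, since $\alpha$ is bounded above and is not identically $-\infty$. The set $\cP_f(X)$ is convex and setwise closed, being defined by the equations $\mu(f^{-1}A)=\mu(A)$. On this set, by \eqref{eq:eta} and monotone convergence,
$$\alpha(\mu)=\inf_{k\ge1}\int\big(\eta+\max\{g,-k\}\big)\,d\mu.$$
This is an infimum of setwise continuous affine functions, whence (E$_2$) and (E$_3$).
\end{proof}

The $\alpha$-equilibrium states of $\varphi$ are the equilibrium states of $g+\varphi$. Clearly (a) implies (b). If (b) holds, then $\alpha=\fh$ by Theorem~\ref{thm:main}(a). So the sets in (c) are the sets $\{\fh\ge c\}$, which are closed in the compact space $\cP_a(X)$. If (c) holds, then $\alpha$ is upper semi-continuous on $\cP_a(X)$, so $\alpha(m)+\int\varphi\,dm$ attains its supremum, and (a) follows.

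When $g=0$, the set in (c) equals $\cP_f(X)$ for $c\le0$. Thus (c) says that $\cP_f(X)$ is compact and that the entropy map is upper semi-continuous on it. \qed

\section{The essential pressure: Proof of Theorem~\ref{thm:gap}}

\subsection{Compactifications}\label{sse:beta}

Let $X$ be a separable metric space, embedded as a dense subspace of a compact metric space $(Z,\rho)$. We identify $C_b(X)$ with $C(\beta X)$, where $\beta X$ is the Stone-\v Cech compactification. Each $m\in\cP_a(X)$ is then given by a Radon probability $\hat m$ on $\beta X$. The inclusion of $X$ in $Z$ extends to a continuous map $\pi:\beta X\to Z$, which sends $\beta X\setminus X$ onto $Z\setminus X$ \cite[Theorem 3.5.7]{En}. For a compact set $L\subset Z\setminus X$, put
$$\theta_L=\max\{0,\,1-\rho(\pi(\cdot),L)\}\qquad(\theta_\emptyset=0).$$
Then $\theta_L=1$ on $\pi^{-1}(L)$, while $\theta_L^n\downarrow0$ on $X$.

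If $X$ is Polish, then it is a $G_\delta$ set in $Z$, hence in $\beta X$, and $m_\sigma$ is by definition the restriction of $\hat m$ to $X$.

\begin{lemma}\label{le:inv}
If $X$ is Polish, $f$ is continuous and $m$ lies in the closure of $\cP_f(X)$ in $\cP_a(X)$, then $m_\sigma$ is $f$-invariant.
\end{lemma}

\begin{proof}
We have $\int\psi\circ f\,dm=\int\psi\,dm$ for $\psi\in C_b(X)$, so $\hat m$ is invariant under the extension $\hat f$ of $f$ to $\beta X$. The sets $X\subset\hat f^{-1}(X)$ thus have the same measure. Hence, for a Borel set $A\subset X$, we get $\hat m(A)=\hat m(\hat f^{-1}(A)\cap X)=m_\sigma(f^{-1}A)$.
\end{proof}

\subsection{The distance formula}

Fix $\varphi\in C_b(X)$, and write $P(\cdot)$ for $P(f,\cdot)$ and $F$ for $F_\varphi$. The function $F$ is bounded, Borel and $f$-invariant, it satisfies $F\le P(\varphi)$, and
$$\int F\,d\mu=h_\mu(f)+\int\varphi\,d\mu\qquad\forall\,\mu\in\cP_f(X).$$

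\noindent\emph{Lower bound.} Let $\Pess(f,\varphi)<c<P(\varphi)$ and $\|\psi\|_\infty<(P(\varphi)-c)/2$. We show that $\varphi+\psi$ has an equilibrium state. Choose a net $(\mu_i)_i$ in $\cP_f(X)$ along which $h_{\mu_i}(f)+\int(\varphi+\psi)\,d\mu_i$ tends to $P(\varphi+\psi)$, and which converges to some $m\in\cP_a(X)$. Let $\nu$ be the restriction of $m_\sigma$ to the invariant set $\{F>c\}$, and let $t=\nu(X)$. By Lemma~\ref{le:inv}, $\nu$ is invariant. As $m-\nu$ is a positive functional of mass $1-t$, inequality \eqref{eq:ess} gives
\begin{align*}
P(\varphi+\psi)&\le c+\int(F-c)\,d\nu+\int\psi\,dm\\
&\le\int(F+\psi)\,d\nu+(1-t)\,(c+\|\psi\|_\infty).
\end{align*}
The last integral is at most $t\,P(\varphi+\psi)$, whereas
$$c+\|\psi\|_\infty<P(\varphi)-\|\psi\|_\infty\le P(\varphi+\psi).$$
Hence $t=1$, and $\nu$ is an equilibrium state of $\varphi+\psi$. Letting $c\downarrow\Pess(f,\varphi)$, we obtain $2\dist(\varphi,\sN)\ge P(\varphi)-\Pess(f,\varphi)$.

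\medskip
\noindent\emph{Upper bound.} Let $0<r<\dist(\varphi,\sN)$ and $c=P(\varphi)-2r$. It suffices to prove that $c$ satisfies \eqref{eq:ess}. Adding a constant does not change the equilibrium states, so the closed convex set
$$C=\{\varphi+\psi:\ \psi\in C_b(X),\ -2r\le\psi\le0\}$$
is disjoint from $\sN$. The Borel function $w=-(F-c)^+$ takes values in $[-2r,0]$, and
$$P(\varphi+w)=\sup_{\mu\,\in\,\cP_f(X)}\int\min\{F,c\}\,d\mu\le c.$$

Let $\mu_i\to m$ as in \eqref{eq:ess}, and let $\vep>0$. By Lemma~\ref{le:approx}(ii), there are continuous functions $\xi_n:X\to[-2r,0]$ with $\xi_n\downarrow u\le w$ and $\int u\,dm_\sigma\ge\int w\,dm_\sigma-\vep$. Since $\hat m$ is Radon, there is a compact set $K\subset\beta X\setminus X$ with $\hat m(\beta X\setminus(X\cup K))\le\vep$. Put $L=\pi(K)$ and
$$\psi_n=\max\{\xi_n,\,-2r(1-\theta_L^n)\}.$$
Then $\varphi+\psi_n\in C$ and $\psi_n\downarrow u$ on $X$. Moreover $\psi_n=0$ on $K$, so
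$$\int\psi_n\,dm\ge\int u\,dm_\sigma-2r\vep\ge\int w\,dm_\sigma-(1+2r)\vep.$$
Consequently, for every $n$,
\begin{align*}
\limsup_i\Big(h_{\mu_i}(f)+\int\varphi\,d\mu_i\Big)&\le P(\varphi+\psi_n)-\int\psi_n\,dm\\
&\le P(\varphi+\psi_n)+\int(F-c)^+\,dm_\sigma+(1+2r)\vep.
\end{align*}
By Lemma~\ref{le:key}, applied to the entropy of Lemma~\ref{le:KS} with $g=0$,
$$\lim_nP(\varphi+\psi_n)=P(\varphi+u)\le P(\varphi+w)\le c.$$
Letting $n\to\infty$ and then $\vep\to0$ gives \eqref{eq:ess}. This proves Theorem~\ref{thm:gap}. \qed

\begin{remark}
Here, unlike in Theorem~\ref{thm:borel}, the continuity of $f$ is needed. On $[0,1]$, let $f(0)=1$ and $f(x)=x$ for $x>0$. Then \eqref{eq:ess} holds for $\varphi=0$ and every $c$, but the potential $x\mapsto-x$ has no equilibrium state.
\end{remark}

\subsection{Proof of Corollary~\ref{cor:compact}}

The implications (a) $\Rightarrow$ (b) $\Rightarrow$ (c) are clear. If (c) holds, then $\dist(0,\sN)\ge\htop(f)/2$, so $\Pess(f,0)\le0$ by Theorem~\ref{thm:gap}. Hence, if $\mu_n\to\mu$ in $\cP_f(X)$, then for every $c>0$
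$$\limsup_nh_{\mu_n}(f)\le c+\int(\eta-c)^+\,d\mu\le c+h_\mu(f).$$
This proves (a).

For the last assertion, given $\kappa<1$, choose $0<\vep<\log2$ with $\kappa\log2\le\log2-\vep$. Let $f_0$ be the one-point compactification of a disjoint union of $\beta$-shifts whose entropies increase strictly to $\vep$, as in \cite[p.~193]{Wa}. It has topological entropy $\vep$ and no measure of maximal entropy, so its entropy map is not upper semi-continuous. The same is then true of the entropy map of the disjoint union $f$ of $f_0$ and the full shift $\sigma$ on two symbols. We have $\htop(f)=\log2$. If $\sup\varphi-\inf\varphi<\kappa\log2$, then
$$P(f_0,\varphi)\le\vep+\sup\varphi<\log2+\inf\varphi\le P(\sigma,\varphi).$$
Thus an equilibrium state of $\varphi$ for the expansive map $\sigma$ is also one for $f$. \qed

\section{Countable additivity: Proof of Theorem~\ref{thm:polish}}

\subsection{Proof of item (a)}

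Call a metric space $D$ \emph{singular} if $C_b(D)$ carries a pressure function $\Gamma$ which is continuous from below and has $\fh\equiv-\infty$ on $\cP(D)$.

If $D$ is singular and closed in $X$, then $X$ is singular. Indeed, $\varphi\mapsto\Gamma(\varphi|_D)$ is a pressure function on $C_b(X)$ which is continuous from below. Suppose that its dual entropy is finite at $\mu\in\cP(X)$. Testing against large multiples of $\min\{1,d(\cdot,D)\}$ gives $\mu(D)=1$. By Tietze's extension theorem, the dual entropy of $\Gamma$ is then finite at $\mu$, a contradiction.

A non-separable metric space has a closed discrete subset $D$ of cardinality $\aleph_1$. On $C_b(D)$ define
$$\Gamma(\varphi)=\inf\{a\in\R:\ \{\varphi>a\}\text{ is countable}\}.$$
This is a pressure function, and it is continuous from below because a countable union of countable sets is countable. Since $\Gamma(t\mathbf 1_{\{x\}})=0$ for all $t$ and $x$, a measure $\mu\in\cP(D)$ with $\fh(\mu)>-\infty$ would be defined on all subsets of $D$ and vanish on points. By Ulam's theorem there is no such probability on a set of cardinality $\aleph_1$. So $D$ is singular.

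It remains to see that $\mathbb Q$ is singular. The next construction uses a supremum modulo meager sets, as in the example on $B_m(X)$ in \cite[Section 6]{De2}, but couples two disjoint dense sets.

\begin{lemma}\label{le:couple}
Let $D_1,D_2$ be disjoint dense subsets of $[0,1]$ such that every finite Borel measure on either of them is concentrated on a countable set. Then the topological sum $D=D_1\sqcup D_2$ is singular.
\end{lemma}

\begin{proof}
We use two elementary facts about functions on $[0,1]$. A non-negative upper semi-continuous function which vanishes on a dense set vanishes on a residual set. The supremum of a lower semi-continuous function can be computed on any dense set.

For $\varphi\in C_b(D)$, $i=1,2$ and $t\in[0,1]$, let
$$\underline\varphi_i(t)=\lim_{r\to0^+}\,\inf\{\varphi(x):x\in D_i,\ |x-t|<r\},$$
and define $\overline\varphi_i$ in the same way with a supremum. These functions are lower and upper semi-continuous, respectively, and both agree with $\varphi$ on $D_i$. So they agree with each other on a residual set, at whose points $\varphi$ has a limit along $D_i$. Put
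$$\Gamma(\varphi)=\frac12\,\sup_{t\in[0,1]}\big(\underline\varphi_1(t)+\underline\varphi_2(t)\big).$$
This map is monotone, translation invariant and positively homogeneous. It is sub-additive, as one sees by computing $\Gamma(\varphi+\psi)$ on the residual set where $\varphi$ and $\psi$ have limits along both $D_1$ and $D_2$. Hence it is a pressure function.

Suppose that $\varphi^{(n)}\uparrow\varphi$ in $C_b(D)$. The function $\ell_i=\sup_n\underline{\varphi}^{(n)}_i$ is lower semi-continuous, is at most $\underline\varphi_i$, and agrees with $\varphi$ on $D_i$. Therefore $\overline\varphi_i-\ell_i$ vanishes on a residual set, where consequently $\ell_i=\underline\varphi_i$. It follows that
$$\lim_n\Gamma(\varphi^{(n)})=\tfrac12\sup(\ell_1+\ell_2)=\Gamma(\varphi).$$

Finally, assume that $\mu\in\cP(D)$ and $\fh(\mu)>-\infty$. Given $\chi\in C([0,1])$, let $\varphi=\chi$ on $D_1$ and $\varphi=-\chi$ on $D_2$. Then $\Gamma(a\varphi)=0$ for all $a\in\R$, which forces $\int_{D_1}\chi\,d\mu=\int_{D_2}\chi\,d\mu$. So the restrictions of $\mu$ to $D_1$ and $D_2$ induce the same measure on $[0,1]$. They are concentrated on disjoint countable sets, hence both vanish. This is a contradiction.
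\end{proof}

If $D_1$ and $D_2$ are countable, then $D$ is a countable metrizable space without isolated points. By Sierpi\'nski's theorem it is homeomorphic to $\mathbb Q$. This proves (a). \qed

\subsection{Proof of item (b)}

Polish spaces have property (V) by \cite[Theorem 1]{De1}. Conversely, suppose that $X$ has (V). By (a) it is separable, so under either hypothesis it is a co-analytic subset of a Polish space. By Hurewicz's theorem \cite[Theorem 21.18]{Ke}, such a set either is a $G_\delta$ or has a relatively closed subset homeomorphic to $\mathbb Q$. The second alternative is excluded by (a), so $X$ is Polish. \qed

\subsection{Proof of item (c)}

We return to the notation of Subsection~\ref{sse:beta}. Let $\Gamma$ be a pressure function on $C_b(X)$ which is continuous from below, and let
$$H=\{(m,t)\in\cP_a(X)\times\R:\ t\le\fh(m)\}.$$
This set is convex and locally compact, hence a Baire space. The following lemma is Delbaen's \cite{De1,De2}. We repeat the argument because $X$ is no longer assumed to be Polish.

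\begin{lemma}\label{le:dense}
For every compact $L\subset Z\setminus X$ and every $\delta>0$, the convex set $H'=\{(m,t)\in H:\hat m(\pi^{-1}L)<\delta\}$ is dense in $H$.
\end{lemma}

\begin{proof}
Given $\varphi\in C_b(X)$ and $0<\vep<\delta$, choose $n$ with $\Gamma(\varphi-\theta_L^n)>\Gamma(\varphi)-\vep$. A maximizer $m$ in \eqref{eq:VP} for $\varphi-\theta_L^n$ satisfies
$$\Gamma(\varphi)-\vep<G_\varphi(m)-\int\theta_L^n\,dm\le\Gamma(\varphi)-\hat m(\pi^{-1}L).$$
Thus $(m,\fh(m))\in H'$ and $G_\varphi(m)>\Gamma(\varphi)-\vep$. After rescaling $\varphi$, we conclude that each functional $(m,t)\mapsto at+\int\varphi\,dm$ with $a>0$ has the same supremum on $H'$ as on $H$.

If some point of $H$ lay outside the closure of $H'$, then by the Hahn-Banach theorem some such functional, with $a\in\R$, would be larger at that point than its supremum on $H'$. Since $t$ is unbounded below on $H'$, we would have $a\ge0$. Since $t\le\Gamma(0)$ on $H$, the strict inequality would survive a small increase of $a$. This contradicts the previous paragraph.
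\end{proof}

Now let $X\subset Z=[0,1]$ be a Bernstein set, that is, a set such that neither $X$ nor $Z\setminus X$ contains an uncountable compact set. Then $X$ is dense and uncountable, and it is not Polish. To prove (V), it suffices to show that the pairs $(m,t)\in H$ with $m\in\cP(X)$ are dense in $H$.

Let $A(m)\in\ell^2(Z)$ be the vector of atoms $z\mapsto\hat m(\pi^{-1}\{z\})$, and put
$$Q(m)=\|A(m)\|_2^2=(\pi_*\hat m\otimes\pi_*\hat m)\big(\{(z,z):z\in Z\}\big).$$
The diagonal is closed, so $(m,t)\mapsto Q(m)$ is a bounded upper semi-continuous function on the Baire space $H$. Its points of continuity are therefore dense. Let $(m,t)$ be one of them, and let $y\in Z\setminus X$. By Lemma~\ref{le:dense}, there is a net $(m_i,t_i)\to(m,t)$ in $H$ with $A(m_i)(y)\to0$. The midpoints between $(m,t)$ and $(m_i,t_i)$ also lie in $H$ and converge to $(m,t)$. By the parallelogram law,
$$\|A(m)-A(m_i)\|_2^2=2Q(m)+2Q(m_i)-4Q\Big(\frac{m+m_i}2\Big)\longrightarrow0.$$
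Hence $A(m)(y)=0$.

A compact set $K\subset\beta X\setminus X$ is mapped by $\pi$ to a compact subset of $Z\setminus X$, which is countable. So $\hat m(K)=0$. If $\chi_n\downarrow0$ on $X$ and $\delta>0$, then $\bigcap_n\{\chi_n\ge\delta\}$, taken in $\beta X$, is such a set $K$. Thus $\lim_n\int\chi_n\,dm\le\delta$, and $m\in\cP(X)$ by \eqref{eq:DS}. This proves the first assertion of (c).

\smallskip
For the second, assume the Continuum Hypothesis. List the non-atomic Borel probabilities on $[0,1]$ as $(\lambda_\xi)_{\xi<\omega_1}$. List the non-empty countable subsets of $[0,1]$ without isolated points as $(E_\xi)_{\xi<\omega_1}$, each one appearing uncountably often. We build $D_1$ and $D_2$ by transfinite recursion, starting from two disjoint countable dense sets and adding at most one point at each stage.

At stage $\xi$, only countably many points have been chosen. Take a $G_\delta$ set $W_\xi$ which contains all of them and has $\lambda_\xi(W_\xi)=0$. By the induction hypothesis, the chosen points also lie in $W_\zeta$ for every $\zeta<\xi$. If $E_\xi$ is contained in the part of $D_i$ built so far, for $i=1$ or $2$, then
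$$\overline{E_\xi}\cap\bigcap_{\zeta\le\xi}W_\zeta$$
is a dense $G_\delta$ subset of the perfect set $\overline{E_\xi}$, and so it is uncountable. In that case, add to $D_i$ a point of this set which has not been chosen before.

The resulting sets $D_1$ and $D_2$ are disjoint and dense. They lie in every $W_\xi$, so they carry no non-zero non-atomic finite Borel measure. By Lemma~\ref{le:couple}, $D_1\sqcup D_2$ fails (V). Every non-empty countable subset of $D_i$ without isolated points appears as $E_\xi$ at a stage when all its points have been chosen, and so it is not closed in $D_i$. Hence $D_1\sqcup D_2$ has no closed subset homeomorphic to $\mathbb Q$. The proof of Theorem~\ref{thm:polish} is complete. \qed

\end{document}
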